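# Node polynomials for plane curves: a constant-term proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Piene proved that, for $r\le8$ and $m\ge r/2+1$, the $r$-nodal plane curves of degree $m$ are enumerated by a Bell polynomial in explicit quadratics in $m$. We give a short proof, valid for every $r$. Its only geometric input is the recursion of Caporaso and Harris. The rest is a calculation with power series, based on Lagrange inversion in one variable and on the symmetry $z\mapsto1/z$.

## 1. Introduction

Let $N_r(m)$ be the number of reduced, possibly reducible, complex plane curves of degree $m$ that have $r$ nodes, have no other singularities, and pass through $m(m+3)/2-r$ general points. Define the Bell polynomials $P_r$ by the identity
$$\sum_{r\ge0}P_r(a_1,\dots,a_r)\,t^r/r!=\exp\Bigl(\sum_{n\ge1}a_nt^n/n!\Bigr).$$
The first main theorem of Kleiman and Piene [11, Thm. (3.1)] says that
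$$N_r(m)=P_r(a_1,\dots,a_r)/r!\qquad\text{for } r\le 8 \text{ and } m\ge r/2+1,$$
where the $a_n$ are explicit quadratics in $m$. It settled Göttsche's conjecture [9, Conj. 4.1] for $r\le8$. We prove this theorem again as Theorem (4.1), with the same coefficients and with no bound on $r$. We do not treat the results of [11] on other surfaces and on families.

The original proof uses residual intersection theory, completed in [12], and the theory of equisingular strata. Kleiman and Shende [13] later obtained the range $m\ge r/2+1$ for all $r$. They combined deformation theory with the method of Kool, Shende and Thomas [14], which rests on the BPS calculus for Hilbert schemes of curves and on the universality of tautological integrals. The combinatorial proofs [7], [1], [2], [15] are more elementary, but for general $r$ they reach at best $m\ge r$. Remark (4.5) says more about earlier work.

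Our proof is elementary and gives the whole range. We quote one substantial result, the Caporaso–Harris recursion [5]. It computes each $N_r(m)$ separately, and as is observed in [11, Rmk. (3.7)], it does not by itself reveal any polynomiality. Polynomiality, the Bell form and the range of validity will all come from a single congruence. Namely, set $\mathcal N(m):=\sum_rN_r(m)t^r$. Then
$$\mathcal N(m+1)\equiv\mu\lambda^m\,\mathcal N(m)\pmod{t^{2m-1}},$$
where the series $\lambda$ and $\mu$ do not depend on $m$.

In Section 2, we write $\mathcal N(m)$ as a constant term in $m$ variables. In Section 3, we eliminate the variables one at a time. Each elimination brings the expressions for $\mathcal N(m)$ and $\mathcal N(m+1)$ closer to proportional, by two powers of $t$. Each also leaves a remainder, which we control by exchanging two variables. In Section 4, we find $\lambda$ in closed form, and deduce $a_1,\dots,a_8$ by arithmetic that can be done by hand.

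## 2. The constant term

In this section, we solve the Caporaso–Harris recursion. Set
$$\varphi(z):=\sum_{w\ge1}w^2z^w=\frac{z(1+z)}{(1-z)^3}.$$
Given variables $y_1,\dots,y_k$, set $p:=y_1+\dots+y_k$ and $z_j:=y_j/y_{j+1}$. We expand functions of the ratios of the $y_i$ in increasing powers of the $z_j$. The symbol $\operatorname{CT}$ denotes the constant term in all the $z_j$; it is a series in $t$.

Given also a series $\psi(y)$, set, for $0\le j\le k$,
$$f_j:=\sum_{i\le j<l\le k}\varphi(y_i/y_l)+\sum_{i\le j}\psi(y_i)\qquad\text{and}\qquad g_j:=\sum_{n=0}^jt^{j-n}f_j^n.\tag{2.1}$$

**Proposition (2.2).** *Take $k:=m\ge1$ and $\psi(y):=ty/p$. Then*
$$\mathcal N(m)=\operatorname{CT}\Bigl(\frac{p^m}{y_1\cdots y_m}\,g_1\cdots g_{m-1}\Bigr).$$

**Proof.** For a finitely supported sequence $\alpha$ of nonnegative integers, set $|\alpha|:=\sum\alpha_w$ and $I\alpha:=\sum w\alpha_w$ and $I^\alpha:=\prod w^{\alpha_w}$. Let $e_w$ be the $w$th unit sequence. For $I\alpha+I\beta=d$, let $N^{d,\delta}(\alpha,\beta)$ be the degree of the variety of $\delta$-nodal curves of degree $d$ having $\alpha_w$ assigned and $\beta_w$ unassigned contacts of order $w$ with a fixed line. Thus $N_r(m)=N^{m,r}(0,me_1)$. The recursion [5, Thm. 1.1] reads
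$$N^{d,\delta}(\alpha,\beta)=\sum_{\beta_w>0}w\,N^{d,\delta}(\alpha+e_w,\beta-e_w)+\sum I^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}N^{d-1,\delta'}(\alpha',\beta').$$
The second sum is over $\alpha'\le\alpha$ and $\beta'\ge\beta$ and $\delta'\ge0$ such that $I\alpha'+I\beta'=d-1$ and $\delta-\delta'+|\beta'-\beta|=d-1$. In degree $0$, the only nonzero value is $N^{0,0}(0,0)=1$.

Given a sequence of scalars $v=(v_w)$, define a linear form on series in $Q_1,Q_2,\dots$ by
$$L_d^v(Q^\alpha):=\sum_{\beta,\delta}N^{d,\delta}(\alpha,\beta)\,I^\beta v^\beta\,t^{\delta-\binom d2-|\beta|}.$$
It vanishes if $I\alpha>d$. In the second sum of the recursion, $\delta-\binom d2-|\beta|$ equals $\delta'-\binom{d-1}2-|\beta'|$. So, by the binomial theorem, the recursion becomes
$$L_d^v\Bigl(\bigl(1-t^{-1}\textstyle\sum_w w^2v_wQ_w\bigr)\,h(Q)\Bigr)=[y^1]\;L_{d-1}^{(v_w+y^{-w})}\bigl(h(Q_w+y^w)\bigr).$$
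Here, taking the coefficient of $y^1$ imposes the condition $I\alpha+I\beta=d$.

The factor multiplying $h$ on the left is invertible, and $L_0^v(h)=h(0)$. So we can compute $L_m^{e_1}(1)$ by applying this identity $m$ times, calling the new variables $y_m,\dots,y_1$. We get
$$t^{-\binom{m+1}2}\mathcal N(m)=L_m^{e_1}(1)=[y_1\cdots y_m]\ \prod_{j=1}^m\ \sum_{n\ge0}(f_j/t)^n,$$
where, for the moment, the $f_j$ are formed with $\psi(y):=y$. Set $z_m:=y_m$. Then $y_1\cdots y_m=z_1z_2^2\cdots z_m^m$, and $z_j$ divides $f_j$. So only the terms with $n\le j$ contribute, and
$$\mathcal N(m)=\operatorname{CT}\bigl(g_1\cdots g_m/(y_1\cdots y_m)\bigr).$$

It remains to eliminate $z_m$. We have $f_m=p$, so $\psi(y)=f_m\cdot y/p$. Expand accordingly:
$$\frac{p^m}{y_1\cdots y_m}\,g_1\cdots g_{m-1}=\sum_nH_nf_m^n,$$
where the $H_n$ do not involve $z_m$. The constant term in $z_m$ of $f_m^{n-m}g_m$ is $t^n$ if $n\le m$, and is $0$ otherwise. Moreover, $\operatorname{CT}H_n=0$ if $n>m$. Indeed, $z_{m-1}$ divides $y_i/p$ for $i<m$, whereas $p^m/(y_1\cdots y_m)$ has a pole of order only $m-1$ in $z_{m-1}$. Hence $\mathcal N(m)=\operatorname{CT}\sum_nH_nt^n$, which is the assertion. ∎

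## 3. The threshold

In this section, we prove the following theorem. We derive it from Lemmas (3.2) and (3.4), which are established afterwards.

**Theorem (3.1).** *There are series $\kappa,\lambda,\mu\in1+t\mathbf Q[[t]]$ such that, for all $m\ge1$,*
$$\mathcal N(m)\equiv\kappa\,\mu^m\lambda^{m(m-1)/2}\pmod{t^{2m-1}}.$$

**Proof.** First we enlarge the class of constant terms. Let $\Lambda:=\mathbf Q[[t,\xi_2,\xi_3,\dots]]$, completed for the grading in which $t$ has weight $1$ and $\xi_w$ has weight $w-1$. Let $\Lambda_+$ be its maximal ideal, and set $\xi_1:=1$. For $h\in\Lambda$ and $k\ge1$, define $\langle h\rangle_k\in\mathbf Q[[z_1,\dots,z_{k-1},t]]$ by the substitution
$$\xi_w\mapsto t^{w-1}(y_1^w+\dots+y_k^w)/(y_1+\dots+y_k)^w.$$

A *state* is a pair $(s,A)$, where $A\in\Lambda$ and $s=(s_1,s_2,\dots)$ is a sequence in $\Lambda$ such that
$$\sum_{w\ge1}w^2\xi_ws_w=1.\tag{3.1.1}$$
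Given a state and $k\ge1$, form the $f_j$ and $g_j$ of (2.1) with $\psi(y):=\sum_ww^2\langle s_w\rangle_k(ty/p)^w$. Then $f_0=0$, and $f_k=t$ by (3.1.1). For $0<j<k$, the series $f_j$ is $z_j$ times a unit. Set
$$Z_k(s,A):=\operatorname{CT}(Wg_1\cdots g_{k-1})\qquad\text{where}\qquad W:=\langle A\rangle_k\,\frac{p^k}{y_1\cdots y_k}.$$
Thus $Z_1(s,A)=\langle A\rangle_1$. Proposition (2.2) says that $\mathcal N(m)=Z_m(s^{(0)},1)$, where $s^{(0)}:=(1,0,0,\dots)$.

Next we define an operation on states; Lemma (3.3) shows that it arises from eliminating $y_{k+1}$. Let $X$ be a variable of weight $0$. For $h\in\Lambda$, define $h^*(X)$ by the substitution
$$\xi_w\mapsto\xi_w^*:=t^{w-1}\,\frac{1+tX^w\xi_w}{(1+tX)^w}.$$
Given a state, set
$$S_w(X):=X^w\Bigl(1+\frac{t^ws_w^*(X)}{(1+tX)^w}\Bigr)\qquad\text{and}\qquad F(X):=\sum_{w\ge1}w^2\xi_wS_w(X).$$
Then $F(X)$ is $X$ plus terms of positive weight. So the equation $F(x)=1$ has a unique solution $x\in\Lambda$, and both $x$ and $F'(x)$ lie in $1+\Lambda_+$. For any integer $k$, define a new state $T_k(s,A):=(s^+,A^+)$ by
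$$s_w^+:=S_w(x)\qquad\text{and}\qquad A^+:=\frac{A^*(x)\,u^{k+1}}{F'(x)}\qquad\text{where}\qquad u:=\frac{1+tx}{x}.$$
Note that $x$, $u$ and $s^+$ depend only on $s$. For $k\ge1$, define the remainder
$$E_k(s,A):=Z_k\bigl(T_k(s,A)\bigr)-Z_{k+1}(s,A).$$
All of $Z_k$, $A^+$ and $E_k$ are $\mathbf Q[[t]]$-linear in $A$.

Now iterate. For any integer $m$ and any $n\ge0$, set
$$(s^{(n)},A_{m,n}):=T_{m-n}\cdots T_{m-1}(s^{(0)},1).$$
For $m\ge1$, the definition of the remainders yields
$$\mathcal N(m)=\langle A_{m,m-1}\rangle_1-\sum_{k=1}^{m-1}E_k\bigl(s^{(m-1-k)},A_{m,m-1-k}\bigr).\tag{3.1.2}$$
By induction on $n$, we have $A_{m,n}=U_n^mV_n$ with $U_n,V_n\in1+\Lambda_+$ independent of $m$. Hence
$$c_n:=\langle A_{m+1,n+1}/A_{m,n}\rangle_1$$
has the form $\mu_n\lambda_n^m$ with $\lambda_n,\mu_n\in1+t\mathbf Q[[t]]$ independent of $m$.

We claim that
$$(s^{(n+1)},A_{m+1,n+1})\equiv(s^{(n)},c_nA_{m,n})\pmod{t^{2n}}.\tag{3.1.3}$$
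For $n=0$, there is nothing to prove. Assume the claim for $n$, and apply $T_{m-n-1}$ to both sides. By Lemma (3.2) and the choice of $c_n$,
$$(s^{(n+2)},A_{m+1,n+2})\equiv(s^{(n+1)},c_nA_{m,n+1})\pmod{t^{2n+2}}.$$
So $c_{n+1}\equiv c_n \pmod{t^{2n+2}}$, and the claim holds for $n+1$. Taking $m=0,1$, we see that $\mu_n$ and $\lambda_n$ converge, say to $\mu$ and $\lambda$. For every $m$, we then have $c_n\equiv\mu\lambda^m\pmod{t^{2n+2}}$.

Finally, compare (3.1.2) for $m+1$ with $\mu\lambda^m$ times (3.1.2) for $m$. The first terms agree modulo $t^{2m}$, since $c_{m-1}\equiv\mu\lambda^m\pmod{t^{2m}}$. For $k<m$, the $k$th remainders are evaluated on states that agree modulo $t^{2(m-1-k)}$, by (3.1.3). So these remainders agree modulo $t^{2m-1}$ by Lemma (3.4). By the same lemma, the one extra remainder $E_m$ is divisible by $t^{2m+1}$. Thus
$$\mathcal N(m+1)\equiv\mu\lambda^m\mathcal N(m)\pmod{t^{2m-1}}.$$
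Therefore the series $\mathcal N(m)\mu^{-m}\lambda^{-m(m-1)/2}$ converge as $m\to\infty$, and the $m$th agrees with the limit $\kappa$ modulo $t^{2m-1}$. ∎

**Lemma (3.2).** *Let $(s,A)$ and $(\tilde s,\tilde A)$ be states that agree modulo $t^\nu$, where $\nu\ge0$. Then $x\equiv\tilde x$ and $s^+\equiv\tilde s^+$ modulo $t^{\nu+2}$. If also $\langle A\rangle_1=\langle\tilde A\rangle_1$, then $A^+\equiv\tilde A^+$ modulo $t^{\nu+2}$.*

**Proof.** By (3.1.1), we have $s_1-\tilde s_1=-\sum_{w\ge2}w^2\xi_w(s_w-\tilde s_w)$. Since $t$ divides $\xi_w^*$ for $w\ge2$, it follows that $s_1^*\equiv\tilde s_1^*\pmod{t^{\nu+1}}$. Hence $t^ws_w^*\equiv t^w\tilde s_w^*\pmod{t^{\nu+2}}$ for every $w\ge1$. So $S_w\equiv\tilde S_w$ and $F\equiv\tilde F$ modulo $t^{\nu+2}$. As $F(x)-F(\tilde x)$ is $x-\tilde x$ times a unit, the same congruence holds for $x$. It then holds for $s^+$, $u$ and $F'(x)$.

For all $w$, we have $\xi_w^*\equiv t^{w-1}\pmod{t^2}$. So $h^*\equiv\langle h\rangle_1\pmod{t^2}$ for all $h\in\Lambda$. Take $h:=(A-\tilde A)/t^\nu$. If $\langle h\rangle_1=0$, then $A^*\equiv\tilde A^*\pmod{t^{\nu+2}}$, and the last assertion follows. ∎

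**Lemma (3.3).** *Let $k\ge1$. Form $W$, the $f_j$ and the $g_j$ for the state $(s,A)$ in $k+1$ variables. Set $D:=1/(f_k-t)$, expanded in powers of $t$. Then*
$$E_k(s,A)=\operatorname{CT}\bigl(t^{k+1}Wg_1\cdots g_{k-1}D\bigr).$$

**Proof.** Set $H:=Wg_1\cdots g_{k-1}$. Since $g_k+t^{k+1}D=\sum_{n=-\infty}^kt^{k-n}f_k^n$, we must show that
$$\sum_{n\le k}t^{k-n}\operatorname{CT}(Hf_k^n)=Z_k(s^+,A^+).$$

Take the constant term in $z:=z_k$ first, and write $f:=f_k$. Then $f$ is $z$ times a unit, and $H$ has a pole of order at most $k$ in $z$. Changing the variable from $z$ to $f$ in the residue of $Hf^n\,dz/z$ shows that $\operatorname{CT}_z(Hf^n)$ is the coefficient of $f^{k-n}$ in the power series $Hf^{k+1}/(z\,\partial f/\partial z)$. Summing over $n$ gives Lagrange's formula,
$$\sum_{n\le k}t^{k-n}\operatorname{CT}_z(Hf^n)=\frac{t^{k+1}H}{z\,\partial f/\partial z}\bigg|_{f=t}.\tag{3.3.1}$$

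To evaluate the right side, set $\bar p:=y_1+\dots+y_k$, and substitute $z=tXy_k/\bar p$; that is, $y_{k+1}=\bar p/(tX)$. Then $\langle h\rangle_{k+1}$ becomes $\langle h^*(X)\rangle_k$ for every $h\in\Lambda$. Hence
$$\varphi(y_i/y_{k+1})+\psi(y_i)=\sum_ww^2\langle S_w(X)\rangle_k\,(ty_i/\bar p)^w\qquad\text{for } i\le k,$$
$$W=\langle A^*(X)\rangle_k\,\frac{(1+tX)^{k+1}}{(tX)^k}\cdot\frac{\bar p^{\,k}}{y_1\cdots y_k}.$$
The first formula yields $f=t\langle F(X)\rangle_k$, and so $z\,\partial f/\partial z=tX\langle F'(X)\rangle_k$. Thus $f=t$ at $X=\langle x\rangle_k$. There, again by the first formula, $f_1,\dots,f_{k-1}$ become the series attached to $s^+$ in $k$ variables. By the second formula, the right side of (3.3.1) is therefore
$$\langle A^+\rangle_k\,\frac{\bar p^{\,k}}{y_1\cdots y_k}\,g_1\cdots g_{k-1}.$$
Its constant term is $Z_k(s^+,A^+)$. ∎

**Lemma (3.4).** *Let $k\ge1$ and $\nu\ge0$. If two states agree modulo $t^\nu$, then their remainders $E_k$ agree modulo $t^{\nu+2k+1}$. In particular, $t^{2k+1}$ always divides $E_k(s,A)$.*

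**Proof.** The second assertion follows from the first on comparing $(s,A)$ with $(s,0)$, taking $\nu=0$.

Keep the notation of Lemma (3.3), and set $z:=z_k$ and
$$G:=t^{k+1}Wg_1\cdots g_{k-1}D.$$
The $f_j$ and $D$ lie in $K:=\mathbf Q(z)[[z_1,\dots,z_{k-1},t]]$. So does $MW$, where $M:=z_1z_2^2\cdots z_{k-1}^{k-1}$. Let $R(z)\in\mathbf Q(z)[[t]]$ be the constant term of $G$ in $z_1,\dots,z_{k-1}$. Then $E_k$ is the constant term of the expansion of $R$ at $z=0$.

Let $\Delta(z)$ be the difference of the series $R$ belonging to the two states. We show that, modulo $t^{\nu+2k+1}$,

(a) $\Delta(1/z)\equiv-\Delta(z)$, and

(b) $\Delta(z)$ is a Laurent polynomial in $z$.

The lemma follows, because a Laurent polynomial that satisfies (a) has constant term $0$.

To prove (a), let $\tau$ exchange $y_k$ and $y_{k+1}$. Thus $\tau$ acts on $K[1/M]$ by $z\mapsto1/z$ and $z_{k-1}\mapsto zz_{k-1}$. (If $k=1$, omit $z_{k-1}$ throughout.) This action commutes with taking the constant term in $z_1,\dots,z_{k-1}$. It fixes $W$ and $f_0,\dots,f_{k-1}$. Since $\varphi(1/z)=-\varphi(z)$, it exchanges the two differences
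$$\begin{aligned}f_k-f_{k-1}&=\varphi(z)-\textstyle\sum_{i<k}\varphi(y_i/y_k)+\psi(y_k),\\ f_{k+1}-f_k&=-\varphi(z)-\textstyle\sum_{i<k}\varphi(y_i/y_{k+1})+\psi(y_{k+1}).\end{aligned}$$
But $f_{k+1}=t$. So $f_k+\tau f_k=f_{k-1}+t$, and therefore
$$D+\tau D=(f_{k-1}-t)\,D\cdot\tau D.$$
Now, $(f_{k-1}-t)g_{k-1}=f_{k-1}^k-t^k$. The power $f_{k-1}^k$ contributes nothing to the constant term, as it is zero if $k=1$ and is divisible by $z_{k-1}^k$ otherwise. Hence $R(z)+R(1/z)$ is the constant term in $z_1,\dots,z_{k-1}$ of
$$-t^{2k+1}\cdot Wg_1\cdots g_{k-2}\,D\cdot\tau D.$$
The factor after $t^{2k+1}$ is the same modulo $t^\nu$ for both states. Thus (a) holds.

To prove (b), set $\varepsilon:=1+z$, and form the subring
$$B:=\mathbf Q[z,1/z][[z_1,\dots,z_{k-2},\ z_{k-1}/\varepsilon,\ t/\varepsilon^2]]\subset K.$$
Let $J$ be the ideal generated by the displayed power series variables. Normalize so that $y_{k+1}=1$. Then $y_k=z$, and $y_i\in\varepsilon J$ for $i<k$. Hence $p\in\varepsilon(1+J)$ and $t/p\in\varepsilon J$. It follows that $\langle\xi_w\rangle_{k+1}\in J^{w-1}$ for $w\ge2$, and so $\langle h\rangle_{k+1}\in B$ for all $h\in\Lambda$. Moreover,
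$$f_1,\dots,f_{k-2}\in B,\qquad f_{k-1}/\varepsilon^2\in B,\qquad \eta:=(f_k-t-\varphi(z))/\varepsilon\in J.$$
The first and third relations hold term by term. As to the second, the linear terms of $\varphi(y_i/z)+\varphi(y_i)$ add up to $\varepsilon y_i/z$. Every other term of $f_{k-1}$ is a multiple of $y_i^2$ or of $y_it/p$ with $i<k$.

Consequently $g_{k-1}/\varepsilon^{2k-2}\in B$. Also, $\rho:=\varepsilon/\varphi(z)=(1-z)^3/z$ lies in $B$, and so $\varepsilon D=\rho/(1+\rho\eta)$ does too. Thus every factor on the right of the following equation lies in $B$:
$$\frac{MG}{\varepsilon^{5k}}=z^{-k}\Bigl(\frac t{\varepsilon^2}\Bigr)^{k+1}\Bigl(\frac p\varepsilon\Bigr)^{k+1}\langle A\rangle_{k+1}\;g_1\cdots g_{k-2}\;\frac{g_{k-1}}{\varepsilon^{2k-2}}\;(\varepsilon D).$$
The sequence $s$ enters $f_1,\dots,f_{k-2}$ and $f_{k-1}/\varepsilon^2$ and $\eta$ only through convergent $B$-linear combinations of the $\langle s_w\rangle_{k+1}$. So each factor is the same modulo $t^\nu B$ for both states. Extracting the coefficient of $M$ from an element of $B$ introduces the denominator $\varepsilon^{k-1}$. Therefore
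$$\Delta\in t^\nu\varepsilon^{4k+1}\,\mathbf Q[z,1/z][[t/\varepsilon^2]].$$
No negative power of $\varepsilon$ occurs here before the term in $t^{\nu+2k+1}$. Thus (b) holds. ∎

## 4. The coefficients

In this section, we obtain the theorem of Kleiman and Piene, extended to all $r$. We close with two remarks and an example.

**Theorem (4.1).** *There are polynomials $a_1,a_2,\dots$ in $m$, of degree at most $2$, such that*
$$N_r(m)=P_r(a_1,\dots,a_r)/r!\qquad\text{whenever } m\ge r/2+1.$$
*The first eight are those of Table (4.2).*

**Table (4.2). The first eight quadratics**

$$\begin{aligned}
a_1&=3m^2-6m+3\\
a_2&=-42m^2+117m-75\\
a_3&=1380m^2-4728m+3798\\
a_4&=-72360m^2+287010m-271242\\
a_5&=5225472m^2-23175504m+24763752\\
a_6&=-481239360m^2+2334195360m-2748951000\\
a_7&=53917151040m^2-281685755520m+359332109280\\
a_8&=-7118400139200m^2+39618359640720m-54066876993360
\end{aligned}$$

**Proof.** Define the $a_n$ by
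$$\sum_{n\ge1}a_nt^n/n!:=\log\kappa+m\log\mu+\tbinom m2\log\lambda.$$
The condition $m\ge r/2+1$ means that $r<2m-1$. So the first assertion follows from Theorem (3.1).

Set $b_n(m):=a_n/(n-1)!$, and let $\ell_n$ be its coefficient of $m^2$. By Lemma (4.4) below,
$$\lambda=t/q=1+6q+12q^2+28q^3+30q^4+72q^5+56q^6+120q^7+117q^8+\cdots.$$
Computing a residue in the variable $q$, we get
$$2\ell_n=n\,[t^n]\log\lambda=\operatorname{Res}\,t^{-n}\Bigl(\frac{dt}t-\frac{dq}q\Bigr)=-[q^n]\,(t/q)^{-n}.$$
Next, taking the logarithmic derivative in Theorem (3.1) gives
$$nN_n(m)=\sum_{i=1}^nb_i(m)N_{n-i}(m)\qquad\text{for } n\le2m-2.$$
For $n\le8$, this relation determines $b_n(5)$ and $b_n(6)$ from the numbers $N_n(5)$ and $N_n(6)$. Those numbers are values of the Caporaso–Harris recursion; they were computed by Vakil, and are listed in [5, §1.2]. Table (4.3) records them and the results.

**Table (4.3). The interpolation data**

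| $n$ | $N_n(5)$ | $N_n(6)$ | $b_n(5)$ | $b_n(6)$ | $\ell_n$ |
|--:|--:|--:|--:|--:|--:|
| 1 | 48 | 75 | 48 | 75 | 3 |
| 2 | 882 | 2370 | −540 | −885 | −42 |
| 3 | 7915 | 41310 | 7329 | 12555 | 690 |
| 4 | 36975 | 437517 | −107532 | −192357 | −12060 |
| 5 | 90027 | 2931831 | 1646793 | 3076155 | 217728 |
| 6 | 109781 | 12597900 | −25907985 | −50569965 | −4010328 |
| 7 | 65949 | 34602705 | 415044594 | 847548630 | 74884932 |
| 8 | 26136 | 59809860 | −6733151244 | −14408556381 | −1412380980 |

A quadratic is determined by its leading coefficient and two values:
$$a_n=(n-1)!\,\bigl(\ell_n(m-5)(m-6)+b_n(6)(m-5)-b_n(5)(m-6)\bigr).$$
Expanding gives Table (4.2). ∎

**Lemma (4.4).** *We have $\lambda=t/q$, where $q\in t\mathbf Q[[t]]$ is defined by*
$$t=\sum_{w\ge1}\frac{w^2q^w}{(1-q^w)^2}=\sum_{n\ge1}n\Bigl(\sum_{d\mid n}d\Bigr)q^n.$$

**Proof.** By (3.1.3) and Lemma (3.2), the $s^{(n)}$ converge to a sequence $s$ with $s^+=s$. Let $x$ and $u$ belong to $s$, and let $x_n$ and $u_n$ belong to $s^{(n)}$; they agree modulo $t^{2n}$. By construction, $U_{n+1}=U_n^*(x_n)u_n$. Dividing (3.1.3) for $m=1$ by (3.1.3) for $m=0$ gives $U_{n+1}\equiv\lambda U_n\pmod{t^{2n}}$. Hence
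$$U_n^*(x)\,u\equiv\lambda U_n\pmod{t^{2n}}.\tag{4.4.1}$$

Given $q\in t\mathbf Q[[t]]$, define $\pi\colon\Lambda\to\mathbf Q[[t]]$ by $\xi_w\mapsto t^{w-1}(1-q)^w/(1-q^w)$. Since $\pi(x)$ is a power series in $t$ and $q$, we can choose $q$, by successive approximation, so that $q=t(1-q)\pi(x)$. Then $\pi(1+tx)=1/(1-q)$, and direct substitution gives $\pi(\xi_w^*(x))=\pi(\xi_w)$. So $\pi(h^*(x))=\pi(h)$ for all $h\in\Lambda$. Apply $\pi$ to (4.4.1), cancel $\pi(U_n)$, and let $n$ grow. The result is $\lambda=\pi(u)=t/q$.

It remains to identify $q$. Applying $\pi$ to the equation $s_w=S_w(x)$ and solving, we get
$$t^w\pi(s_w)=\frac{q^w}{(1-q)^w(1-q^w)}.$$
So applying $\pi$ to (3.1.1) and multiplying by $t$ gives the stated equation. ∎

**Remark (4.5).** Göttsche [9, Rmk. 4.2] predicted the congruence in Theorem (3.1), with the value of $\lambda$ in Lemma (4.4). The idea of finding the other coefficients from two values of $m$ is also his. The existence of universal node polynomials on all surfaces was proved by Tzeng [16] and by Kool, Shende and Thomas [14]. With that work and [13], Theorem (4.1) is known for all $r$; what is offered here is the proof.

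Getzler [8] recast the Caporaso–Harris recursion as a differential equation, and Cooper and Pandharipande [6] expressed Severi degrees by operators on a Fock space. Proposition (2.2) is a reformulation of the same kind. Multiplied out, the product in its proof counts the marked floor diagrams of Brugallé and Mikhalkin [4].

Using those diagrams, Fomin and Mikhalkin [7] proved polynomiality for $m\ge2r$. Block [1] improved the bound to $m\ge r$, and checked Göttsche's bound by computer for $r\le14$. Block, Colley and Kennedy [2] and Liu [15] proved combinatorially that the coefficients of $\log\mathcal N(m)$ are eventually quadratic. Liu's work is the closest to ours, and she too uses Lagrange inversion, to compute the contributions of certain graphs. Lemmas (3.2) and (3.4) are what carry the elementary approach to the full range.

**Remark (4.6).** Section 3 uses only three properties of $\varphi$: its expansion begins with $z$, it satisfies $\varphi(1/z)=-\varphi(z)$, and $(1+z)/\varphi(z)$ is a Laurent polynomial. All three persist if $w^2$ is replaced by $[w]^2$, where $[w]:=(\theta^w-\theta^{-w})/(\theta-\theta^{-1})$, because then
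$$\varphi(z)=\frac{z(1+z)}{(1-z)(1-\theta^2z)(1-\theta^{-2}z)}.$$
The refined Severi degrees of Göttsche and Shende [10], normalized as in [3], are defined by the recursion of Section 2 with $[w]$ in place of each factor $w$. So Theorem (3.1) holds for them too, with coefficients in $\mathbf Q[\theta,1/\theta]$.

**Example (4.7).** For $m=2$, Proposition (2.2) gives
$$\mathcal N(2)=\operatorname{CT}\,\frac{(1+z)^2}{z}\Bigl(t+\varphi(z)+\frac{tz}{1+z}\Bigr)=1+3t.$$
This counts the conic through five points and the three line-pairs through four. For the state $(s^{(0)},1)$ and $k=1$, the series $R$ of Lemma (3.4) is
$$R(z)=t^2\,\frac{(1+z)(1-z)^3}{z^2}+t^3\,\frac{(1-z)^6}{z^3(1+z)}+\cdots.$$
The coefficient of $t^2$ is a Laurent polynomial that changes sign under $z\mapsto1/z$, so its constant term is $0$. The coefficient of $t^3$ has a pole at $z=-1$, and its constant term is $-42$. Thus the exponent in Lemma (3.4) cannot be raised in general. Nor can the one in Theorem (3.1): for $m=2$, Table (4.2) gives $P_3/3!=-32$, whereas $N_3(2)=0$, as noted in [11, Ex. (3.8)].

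## References

[1] F. Block, Computing node polynomials for plane curves, *Math. Res. Lett.* **18** (2011), 621–43.

[2] F. Block, S. J. Colley and G. Kennedy, Computing Severi degrees with long-edge graphs, arXiv:1303.5308.

[3] F. Block and L. Göttsche, Refined curve counting with tropical geometry, *Compos. Math.* **152** (2016), 115–51.

[4] E. Brugallé and G. Mikhalkin, Floor decompositions of tropical curves: the planar case, in "Proc. Gökova Geometry-Topology Conference 2008," 2009, pp. 64–90.

[5] L. Caporaso and J. Harris, Counting plane curves of any genus, *Invent. Math.* **131** (1998), 345–92; cited as in arXiv:alg-geom/9608025.

[6] Y. Cooper and R. Pandharipande, A Fock space approach to Severi degrees, arXiv:1210.8062.

[7] S. Fomin and G. Mikhalkin, Labeled floor diagrams for plane curves, *J. Eur. Math. Soc.* **12** (2010), 1453–96.

[8] E. Getzler, Intersection theory on $\overline{\mathcal M}_{1,4}$ and elliptic Gromov–Witten invariants, *J. Amer. Math. Soc.* **10** (1997), 973–98.

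[9] L. Göttsche, A conjectural generating function for numbers of curves on surfaces, *Comm. Math. Phys.* **196** (1998), 523–33.

[10] L. Göttsche and V. Shende, Refined curve counting on complex surfaces, *Geom. Topol.* **18** (2014), 2245–307.

[11] S. Kleiman and R. Piene, Node polynomials for families: results and examples, arXiv:math/0111299; published version in *Math. Nachr.* **271** (2004), 69–90.

[12] S. Kleiman and R. Piene, Node polynomials for curves on surfaces, *SIGMA* **18** (2022), 059.

[13] S. Kleiman and V. Shende, On the Göttsche threshold, with an appendix by I. Tyomkin, arXiv:1204.6254.

[14] M. Kool, V. Shende and R. Thomas, A short proof of the Göttsche conjecture, *Geom. Topol.* **15** (2011), 397–406.

[15] F. Liu, A combinatorial analysis of Severi degrees, arXiv:1304.1256.

[16] Y.-J. Tzeng, A proof of the Göttsche–Yau–Zaslow formula, *J. Differential Geom.* **90** (2012), 439–72.
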